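# Sharp relation between width and energy spread for quantum states on periodic orbits of the elliptic billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a nearly stationary quantum state can follow a periodic orbit of the elliptic billiard. For every rotational or librational orbit, the energy spread $\Delta E$ and the root-mean-square distance $w$ from the orbit obey $\Delta E\,w^2\ge C_*\Lambda\,\hbar^2/2M$ in the limit of high energy and small width. The geometric factor $\Lambda$ is found in closed form, and the universal constant $C_*\approx0.33$ comes from the ground state of a quartic oscillator. The bound holds for arbitrary nearly stationary states. It is attained by explicit superpositions of Mathieu eigenstates, which are essentially the only optimizers. In both regimes of motion, they follow a single orbit and carry its classical current.

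## I. Introduction

Individual eigenstates of an integrable billiard usually spread over an invariant torus. To single out one periodic orbit of that torus, several eigenstates must be superposed. Their energies are close but unequal, so a sharper pattern is also a less stationary one.

Superpositions with binomial weights were constructed for the square and triangular billiards by Chen and co-workers [1]. Riestra and Gutiérrez-Vega [2] extended the construction to the ellipse. They selected nearly degenerate Mathieu eigenstates by an empirical rule and showed numerically that the sum resembles a classical orbit. They did not estimate the width or the energy spread. Their librational states contained pairs of orbits, with a current that was partly opposite to the classical velocity.

The high-order eigenstates of the ellipse are well understood [3,4,5]. For superpositions, rigorous results give obstructions and orders of magnitude. Wunsch [6] proved nonconcentration on rational tori. Anantharaman, Fermanian-Kammerer, and Macià [7] found the time scale at which localization is lost in integrable systems without boundary, and Anantharaman, Léautaud, and Macià [8] treated the disk. Burq and Zuily [9] bounded the probability in thin tubes, and Eswarathasan and Nonnenmacher [10] studied hyperbolic orbits. We know of no sharp relation between width and energy spread for an orbit belonging to a continuous family.

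In this paper, we prove such a relation for the ellipse:

$$
\Delta E\,w^2\ \ge\ [C_*\Lambda+o(1)]\,\frac{\hbar^2}{2M}. \tag{1}
$$

We construct states that attain it for every width between $k^{-1/2}$ and the size of the billiard, both ends excluded, where $k$ is the wave number. We also show that no other widths are possible. The construction proves the rotational localization observed in Ref. [2], replaces the binomial weights by the optimal ones, and corrects the librational selection rule.

Section II collects the classical and WKB formulas. Section III states the theorem and constructs the optimal states. Section IV proves the lower bound. The use of a rescaled profile around a resonant torus follows the two-microlocal approach of Refs. [7,8].

## II. Orbit families and high-order eigenstates of the elliptic billiard

We set $\hbar=2M=1$, so that $H=-\nabla^2$, with Dirichlet conditions on $x^2/a^2+y^2/b^2=1$. Here $b<a$ and $f^2=a^2-b^2$. The elliptic coordinates are $x=f\cosh\xi\cos\eta$, $y=f\sinh\xi\sin\eta$, and the wall is $\xi=\xi_0$. The second constant of motion is $\Gamma=L_z^2-f^2p_y^2=f^2E\gamma$.

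Fix a primitive periodic orbit $\mathcal O$, other than the two axes, with $p$ bounces, length $L$, and $\gamma=\gamma_*$. It is rotational ($\mathcal R$) if $\gamma_*>0$ and librational ($\mathcal L$) if $-1<\gamma_*<0$. In the $\mathcal L$ case we use the chart $|\xi|\le\xi_0$, $0<\eta<\pi$.

The orbit makes $n$ cycles of $\eta$ and $p'$ cycles of $\xi$, where $p'=p$ for $\mathcal R$ and $p'=p/2$ for $\mathcal L$. The integers $p'$ and $n$ are coprime. Constants $C$ may depend on $\mathcal O$.

### A. Classical orbit families

For unit total momentum, the moduli of the separated momenta and the actions are

$$
P_\xi=f\sqrt{\sinh^2\xi-\gamma},\quad P_\eta=f\sqrt{\sin^2\eta+\gamma},\quad A_z(\gamma)=\frac1{2\pi}\oint P_z|dz|, \tag{2}
$$

with $z=\xi,\eta$. Since $A_\xi'<0<A_\eta'$, the map $(k,\gamma)\mapsto k\mathbf A(\gamma)$ is invertible, where $\mathbf A=(A_\xi,A_\eta)$.

Along a ray, $|d\xi|/P_\xi=|d\eta|/P_\eta$, and the element of length is $P_\xi|d\xi|+P_\eta|d\eta|$. Hence

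$$
\ell(\gamma)\equiv2\pi(p'A_\xi+nA_\eta)\quad\text{satisfies}\quad\ell(\gamma_*)=L,\quad\ell'(\gamma_*)=0. \tag{3}
$$

It follows that $\mathbf v\equiv(-n,p')=\lambda\mathbf A'(\gamma_*)$ for some $\lambda>0$.

The rays with a given $\gamma$ form one torus in the $\mathcal L$ case. In the $\mathcal R$ case they form two, one for each sense of rotation. Away from the caustic there are four sheets $\beta$, distinguished by the signs of the momenta.

Let $S=\int(P_\xi|d\xi|+P_\eta|d\eta|)$ be the eikonal on a torus. It is counted along the motion from $\xi=\xi_0$, and from $\eta=0$ ($\mathcal R$) or the first turning point of $\eta$ ($\mathcal L$). Define

$$
\Theta=\lambda\,\partial_\gamma S\big|_{\gamma_*}. \tag{4}
$$

This function is constant along rays. It gains $2\pi p'$ in a cycle of $\eta$ and $-2\pi n$ in a cycle of $\xi$. Because $p'$ and $n$ are coprime, $\Theta$ modulo $2\pi$ labels the periodic orbits of the torus one to one.

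Let $\Theta_*$ label $\mathcal O$. The reversed orbit has label $-\Theta_*$, on the other torus in the $\mathcal R$ case. We write $\langle V\rangle_\Theta$ for the arc-length average of $V$ over the orbit $\Theta$.

Differentiating Eq. (4) gives

$$
J\equiv\frac1{|\nabla\Theta|}=\frac{2P_\xi P_\eta}{\lambda f^2}. \tag{5}
$$

Let $d(\mathbf r)$ be the distance to the polygon $\mathcal O$. Position is a Lipschitz function on the torus, so $d\le C|\Theta-\Theta_*|$, with differences of angles measured on the circle. Except at finitely many points of $\mathcal O$, the neighboring orbits lie at distance

$$
d=[J+o(1)]\,|\Theta-\Theta_*|. \tag{6}
$$

### B. The geometric factor

We define

$$
\kappa=-\lambda^2\ell''(\gamma_*)/L,\qquad\Lambda=|\kappa|\,\langle J^2\rangle_{\Theta_*}. \tag{7}
$$

To evaluate them, put $\mathcal D=1+4\gamma(1+\gamma)\partial_\gamma^2$. Direct differentiation shows that

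$$
\mathcal DP_\eta=-\partial_\eta\frac{f^2\sin\eta\cos\eta}{P_\eta},\qquad
\mathcal DP_\xi=\partial_\xi\frac{f^2\sinh\xi\cosh\xi}{P_\xi}.
$$

Integrate over the cycles, going around the turning points in the complex plane. Only the wall contributes, with $2ab/P_0$ per bounce, where $P_0=\sqrt{b^2-f^2\gamma_*}$. Thus

$$
4\gamma_*(1+\gamma_*)\,\ell''(\gamma_*)=2pab/P_0-L. \tag{8}
$$

A chord at distance $u$ from the center has length $2abP_0/(P_0^2+u^2)$. Only the axes consist entirely of diameters, so the right side of Eq. (8) is positive. This is the familiar twist property $\kappa\ne0$.

In Cartesian coordinates, $P_\xi^2P_\eta^2=f^2[\gamma x^2+(1+\gamma)y^2-f^2\gamma(1+\gamma)]$. Equations (5), (7), and (8) therefore give

$$
\Lambda=\left(\frac{2pab}{LP_0}-1\right)\left\langle\left|\frac{x^2}{f^2(1+\gamma_*)}+\frac{y^2}{f^2\gamma_*}-1\right|\right\rangle_{\Theta_*}>0. \tag{9}
$$

For example, in the rotational family with four bounces the first factor equals one. The rectangular orbit has $\Lambda=1/3$, and the rhombus has $\Lambda=(a^2/b^2+b^2/a^2-1)/3$. Thus $\Lambda$ varies even within one family. In the circular limit, $\Lambda\to1/3$ for every rotational orbit.

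### C. Quantum eigenstates

Let $\psi^e_{r,m}$ and $\psi^o_{r,m}$ be the normalized even and odd Mathieu eigenstates, with $r$ the order and $m$ the index of the parametric zero [2]. We fix their signs by $\mathrm{ce}_r(0)>0$, $\mathrm{se}_r'(0)>0$, and a negative slope of the radial factor at $\xi_0$. For $\gamma$ near $\gamma_*$, we use the following orthonormal *modes* $\psi_{\mathbf j}$.

- In the $\mathcal R$ case, the modes are $(\psi^e_{r,m}\pm i\psi^o_{r,m})/\sqrt2$, with $\mathbf j=(m,r)$. We put $\mathbf j_{\rm M}=(-\frac14,0)$.
- In the $\mathcal L$ case, the modes are $\psi^e_{r,m}$ with $\mathbf j=(2m-1,r)$, and $\psi^o_{r,m}$ with $\mathbf j=(2m,r-1)$. We put $\mathbf j_{\rm M}=(0,\frac12)$.

Define $k_{\mathbf j}$ and $\gamma_{\mathbf j}$ by the quantization rule [3,4]

$$
k_{\mathbf j}\mathbf A(\gamma_{\mathbf j})=\mathbf j+\mathbf j_{\rm M}. \tag{10}
$$

The separated equations are $Z''+k^2P_z^2Z=0$, and their turning points are simple. The standard WKB estimates [11,12] give three facts, uniformly for $\gamma$ near $\gamma_*$.

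**(W1)** The exact energies are $k_{\mathbf j}^2+O(1)$, and the exact values of $\gamma$ are $\gamma_{\mathbf j}+O(k^{-2})$.

**(W2)** In the classically allowed region, up to the wall but away from the caustic,

$$
\psi_{\mathbf j}=\sum_\beta\epsilon_\beta\,\rho(\mathbf r;\gamma_{\mathbf j})^{1/2}e^{ik_{\mathbf j}S_\beta(\mathbf r;\gamma_{\mathbf j})}+O(k^{-1}) \tag{11}
$$

uniformly. The sum runs over the sheets of one torus, and the phase factors $\epsilon_\beta$ do not depend on $\mathbf j$. The density $\rho\propto1/(P_\xi P_\eta)$ has total mass one on the torus, so $\rho=|\nabla\Theta|/(2\pi L)$ at $\gamma_*$.

**(W3)** Near the caustic, let $z$ be the coordinate with a turning point $z_C$, let $\varpi$ be its signed momentum, and let $\zeta$ be the other coordinate. In a strip $|z-z_C|\le\varepsilon^2$, the mode is a sum of at most two terms

$$
k_{\mathbf j}^{1/2}\int e^{ik_{\mathbf j}[z\varpi+\tilde S(\varpi,\zeta;\gamma_{\mathbf j})]}\,\tilde\rho(\varpi,\zeta;\gamma_{\mathbf j})\,d\varpi, \tag{12}
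$$

up to $O(k^{-1})$ in $L^2$. The smooth amplitude $\tilde\rho$ is cut off at $|\varpi|\le C\varepsilon$. The function $\tilde S=S-z\varpi$ is the Legendre transform of $S$, so $\partial_\varpi\tilde S=-z(\varpi;\gamma)$ and $\partial_\gamma\tilde S=\partial_\gamma S$. On the forbidden side of the strip, the mode is exponentially small.

## III. Optimal quantum states localized on a periodic orbit

### A. The relation between width and energy spread

For a normalized state $\Psi$ in the domain of $H$, put

$$
k^2=\langle\Psi|H|\Psi\rangle,\qquad\Delta E=\|(H-k^2)\Psi\|,\qquad w=\|d\,\Psi\|.
$$

Borrowing the name from Ref. [2], we call a sequence of states a *periodic-orbit quantum state* (POQS) if

$$
k\to\infty,\qquad w\to0,\qquad\Delta E/k\to0.
$$

The last condition says that the state hardly changes during one classical period $L/2k$. No particular form of $\Psi$ is assumed.

Consider Montgomery's quartic oscillator [13],

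$$
\mathfrak h_\alpha=-\frac{d^2}{d\sigma^2}+\Big(\frac{\sigma^2}2-\alpha\Big)^2.
$$

Its lowest eigenvalue is simple and has a positive minimum $\nu$ at a unique $\alpha=\alpha_c$ [14]. The corresponding normalized ground state $F_*>0$ is a Schwartz function. We set

$$
C_*=4(\nu/3)^{3/2}.
$$

The published numerical value $\nu\approx0.57$ [15] gives $C_*\approx0.33$. The proofs do not use this value.

Choose $\mathbf j_0$ with $\gamma_{\mathbf j_0}=\gamma_*+O(1/k)$, which is possible within a bounded distance of any large $k$. We call the modes $\psi_s=\psi_{\mathbf j_0+s\mathbf v}$, $s\in\mathbb Z$, a *ladder*. Given a real normalized Schwartz function $F$, define

$$
\Psi_F=\mathcal N\sum_sF(s/N)\,\chi_0(s/N_1)\,e^{-is\Theta_*}\psi_s. \tag{13}
$$

Here $N\to\infty$, $N^2/k\to0$, and $N_1=(N^2k)^{1/4}$. The smooth cutoff $\chi_0$ is supported in $[-1,1]$ and equals one near zero. The normalization constant satisfies $\mathcal N\sim N^{-1/2}$. In the $\mathcal R$ case, the modes rotate in the same sense as $\mathcal O$.

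**Theorem.**

**(a)** *Every POQS satisfies $\liminf\Delta E\,w^2\ge C_*\Lambda$.*

**(b)** *The states (13) are POQS, with*

$$
\frac{\Delta E}{N^2}\to|\kappa|\min_\mu\|(\sigma^2-\mu)F\|,\qquad N^2w^2\to\langle J^2\rangle_{\Theta_*}\|F'\|^2. \tag{14}
$$

*For $F=F_*$, the product $\Delta E\,w^2$ tends to $C_*\Lambda$. The Wigner function of $\Psi_F$, with momentum in units of $k$, tends weakly to the uniform measure on the single oriented orbit $\mathcal O$.*

**(c)** *If a POQS has $\Delta E\,w^2\to C_*\Lambda$, then up to $o(1)$ in norm it is a linear combination of a state $\Psi_{F_*}$ and its complex conjugate.*

Part (a) implies that every POQS has $kw^2\to\infty$ and $\Delta E\to\infty$. In particular, exact eigenstates cannot localize on $\mathcal O$, however degenerate they are. Part (b) reaches every width $k^{-1/2}\ll w\ll1$, so it covers the whole admissible range.

### B. Energies and densities along a ladder

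Write $k_s,\gamma_s$ for the solution of Eq. (10) along the ladder, regarded as smooth functions of real $s$. By homogeneity, their $l$th derivatives are $O(k^{1-l})$ and $O(k^{-l})$.

Differentiating Eq. (10) at $s=0$ gives $\dot k=O(1/k)$ and $k\dot\gamma=\lambda+O(1/k)$. Moreover, $k_s\ell(\gamma_s)$ is constant along the ladder. Taylor's formula and Eq. (3) yield, for integers $|s|\ll k$,

$$
k_s^2=k_0^2+\kappa s^2+O(|s|+|s|^3/k), \tag{15}
$$

$$
k_sS(\mathbf r;\gamma_s)=k_0S(\mathbf r;\gamma_0)+s\Theta(\mathbf r)+O(s^2/k). \tag{16}
$$

Equation (16) may be differentiated with respect to $\mathbf r$.

Below, $\mathcal K$ denotes a fixed compact subset of the allowed region that avoids the wall and the caustic.

**Lemma 1.** *Let $\Phi=\sum_{|s|\le N_1}c_s\psi_s$, with $\|\Phi\|\le1$ and any $N_1=o(k^{1/2})$. Put $G(\Theta)=\sum_s c_se^{is\Theta}$. If $V$ is uniformly bounded, is supported in $\mathcal K$, and has Lipschitz constant $o(k)$, then*

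$$
\int V|\Phi|^2\,d^2r=\int\langle V\rangle_\Theta\,|G(\Theta)|^2\frac{d\Theta}{2\pi}+o(1). \tag{17}
$$

*If both senses of rotation are present, the right side is summed over the two tori.*

*Proof.* The remainders in Eq. (11) add up to $O(N_1^{1/2}/k)$. By Eq. (16), each sheet contributes

$$
\epsilon_\beta\rho^{1/2}e^{ik_0S_\beta}\sum_sc_s(1+R_s)e^{is\Theta_\beta},
$$

where $R_s\to0$ uniformly, together with two spatial derivatives.

Since $\nabla\Theta\neq0$, two integrations by parts against a smooth cutoff bound the overlap of $R_se^{is\Theta}$ and $R_{s'}e^{is'\Theta}$ by $o(1)(1+|s-s'|)^{-2}$. The norm of a Hermitian matrix is at most its largest absolute row sum. The terms containing $R_s$ therefore have total norm $o(1)$.

For different sheets, $|\nabla S_\beta-\nabla S_{\beta'}|$ is bounded below. One integration by parts bounds their interference by $C(1+N_1+\|\nabla V\|_\infty)/k\to0$. The diagonal terms give Eq. (17), because $\rho=|\nabla\Theta|/(2\pi L)$. ∎

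### C. The optimal weights

The next lemma uses the standard way of extracting an uncertainty constant from a ground-state energy [16].

**Lemma 2.** *For every real $\mu$ and every normalized $F:\mathbb R\to\mathbb C^2$,*

$$
\|F'\|^2\,\|(\sigma^2-\mu)F\|\ge C_*. \tag{18}
$$

*Equality holds for some $\mu$ exactly when $F$ is a constant vector times a dilate of $F_*$.*

*Proof.* Put $X=\|F'\|^2$ and $Y=\|(\sigma^2-\mu)F\|^2$. Apply $\mathfrak h_\alpha\ge\nu$ to $\tau^{1/2}F(\tau\sigma)$, with $\alpha=\mu/(2\tau^2)$. This gives

$$
\tau^2X+Y/(4\tau^4)\ge\nu.
$$

The minimum of the left side over $\tau>0$ is $3(X^2Y/16)^{1/3}$, which proves Eq. (18). Equality means that the optimally dilated function is a ground state of $\mathfrak h_{\alpha_c}$. ∎

### D. Energy spread, width, and probability current

We now prove part (b). The first limit in Eq. (14) follows from (W1) and Eq. (15), whose errors contribute $O(N+N^3/k)=o(N^2)$.

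For the width, the WKB remainders have total norm $O(N^{1/2}/k)=o(1/N)$ and can be dropped. The forbidden region beyond the strips of (W3) is also negligible.

*Away from the caustic.* Each sheet contributes $e^{ik_0S}B$, with

$$
B=\mathcal N\sum_sF(s/N)\,\chi_0(s/N_1)\,b_s\,e^{is(\Theta-\Theta_*)}.
$$

Here $b_s$ contains the amplitude and the remainder phase of Eq. (16). The first $s$ derivative of that phase is $O(N_1/k)$, and its $l$th derivative is $O(k^{1-l})$ for $l\ge2$. Since $N\ll N_1\ll k^{1/2}$, we have $\partial_s^lb_s=O(N^{-l})$. Three summations by parts give

$$
|B|\le CN^{1/2}(1+N|\Theta-\Theta_*|)^{-3}. \tag{19}
$$

The same bound holds for $G$.

Recall that $d\le C|\Theta-\Theta_*|$. By Eq. (19), the points with $Nd>R$ contribute $O(R^{-3})$ to $N^2w^2$. A layer of thickness $\varepsilon'$ along the wall contributes $O(\varepsilon')$.

For the remaining part, apply Lemma 1 to $V=\chi\min(Nd,R)^2$, where $\chi$ is a smooth cutoff supported in $\mathcal K$. The Riemann sum for $G$ converges:

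$$
(2\pi N)^{-1/2}G(\Theta_*+u/N)\to g(u)\equiv(2\pi)^{-1/2}\int F(\sigma)e^{i\sigma u}d\sigma.
$$

Equation (6) and dominated convergence then give

$$
\int V|\Psi_F|^2d^2r\to\int\big\langle\chi\min(J|u|,R)^2\big\rangle_{\Theta_*}|g(u)|^2du. \tag{20}
$$

*Near the caustic.* Rescale $\varpi$ by $k_0/k_s$ in Eq. (12), so that all the modes share the factor $e^{ik_0z\varpi}$. Equation (16) holds for the rescaled phase as well. Each term of $\Psi_F$ takes the form

$$
k_0^{1/2}\int e^{ik_0[z\varpi+\tilde S(\varpi,\zeta;\gamma_0)]}B(\varpi,\zeta)\,d\varpi.
$$

As before, $B$ satisfies Eq. (19), now with $C$ independent of $\varepsilon$, and $\|\partial_\varpi B\|=O(N)$. Both $\partial_\varpi\Theta=-\lambda\partial_\gamma z$ and $\partial_\zeta\Theta$ are bounded away from zero.

For each $\zeta$, let $\varpi_*$ minimize $|\Theta-\Theta_*|$ over the range $|\varpi|\le C\varepsilon$, and put $z_*=z(\varpi_*;\gamma_*)$. For small $\varepsilon$,

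$$
d\le C|z-z_*|+C|\Theta(\varpi_*,\zeta)-\Theta_*|,\qquad|\varpi-\varpi_*|\le C|\Theta(\varpi,\zeta)-\Theta_*|.
$$

Multiplying the integral by $z-z_*$ replaces $B$ by $[z(\varpi;\gamma_0)-z_*]B+ik_0^{-1}\partial_\varpi B$. Plancherel's theorem in $z$ gives

$$
\|d\,\Psi_F\|_{\rm strip}\le C\big\||\Theta-\Theta_*|B\big\|+O(N/k)\le C\varepsilon^{1/2}/N+o(1/N).
$$

For the last step, integrate Eq. (19) first over $\zeta$ and then over the range of $\varpi$, which has length $O(\varepsilon)$.

Now let $k\to\infty$, then $R\to\infty$ and $\varepsilon'\to0$, and finally $\varepsilon\to0$. The right side of Eq. (20) tends to $\langle J^2\rangle_{\Theta_*}\|ug\|^2$, and $\|ug\|=\|F'\|$. This proves Eq. (14). Lemma 2 gives the product $C_*\Lambda$ for $F=F_*$.

Finally, the amplitude on each sheet varies at a rate $O(N)=o(k)$. Its limiting momentum is therefore $\nabla S_\beta$, while Eq. (19) concentrates the probability at $\Theta=\Theta_*$. This proves the assertion about the Wigner function. Since $\|\nabla\Psi_F\|=k$, the current $k^{-1}\mathrm{Im}(\Psi_F^*\nabla\Psi_F)$ also converges weakly to that of the oriented orbit. ∎

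### E. Comparison with the binomial states

For rotational orbits, our ladder is the selection rule $(r_0+sp,\,m_0-sn)$ of Ref. [2]. Lemma 1 gives the limiting density for any fixed set of weights. With our sign convention, it identifies the phase in their factor $e^{is\phi_0}$ as $\phi_0=-\Theta_*$.

Binomial weights approach a Gaussian as their number grows. For Gaussian $F$, Eq. (14) gives $\Delta E\,w^2\to(\sqrt2/4)\Lambda$, about 7% above the optimum.

For librational orbits, there are two larger differences.

1. The rule $(r_0+sp,\,m_0-sn)$ advances $\mathbf j$ by $2\mathbf v$. In each parity component, $|G|^2$ then has period $\pi$, so the orbits $\Theta$ and $\Theta+\pi$ carry equal weight. This accounts for the reported doubling.
2. The states $\psi^e_{r,m}$ and $\psi^o_{r,m}$, which are combined in Ref. [2], have labels differing by $(1,-1)$. By Eqs. (3) and (10), $\nabla_{\mathbf j}k=2\pi(p',n)/L$ at $\gamma_*$. Their energies therefore differ by $2\pi(p-2n)k/L+o(k)$.

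Since $n<p/2$, those librational states have $\Delta E$ of order $k$ at any fixed width. For the states (13), $\Delta E$ is of order $w^{-2}$, independently of $k$.

## IV. Lower bound for arbitrary states

We prove parts (a) and (c). Pass to a subsequence on which $\Delta E\,w^2$ tends to its lower limit, which we may assume finite. Replace $w$ by $\max\{w,[k(1+\Delta E)]^{-1/4}\}$. This does not change the limit, and it ensures that

$$
\|d\,\Psi\|\le w\to0,\qquad kw^2\to\infty,\qquad\Delta E\le Cw^{-2}. \tag{21}
$$

We pass to further subsequences when needed.

### A. Concentration of the second constant of motion

First, no probability accumulates at a point. For a real vector field $\mathbf X$, Rellich's identity and $\Delta E=o(k)$ give

$$
\oint(\mathbf X\cdot\hat{\mathbf n})|\partial_{\hat n}\Psi|^2=\int\Big[2\,\mathrm{Re}\sum_{i,l}\partial_iX_l\,\partial_i\Psi\,\partial_l\Psi^*+(\nabla\cdot\mathbf X)(k^2|\Psi|^2-|\nabla\Psi|^2)\Big]+o(k^2).
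$$

The choice $\mathbf X=\mathbf r$ shows that $\oint|\partial_{\hat n}\Psi|^2=O(k^2)$.

Next take $\mathbf X=\mathbf r-\mathbf r_0$, cut off between the radii $\delta$ and $2\delta$ around any point $\mathbf r_0$ of the closed billiard. Then

$$
\int_{|\mathbf r-\mathbf r_0|<\delta}|\Psi|^2\le C\delta+C\int_{\delta\le|\mathbf r-\mathbf r_0|\le2\delta}(|\Psi|^2+k^{-2}|\nabla\Psi|^2)+o(1).
$$

The last integrand converges weakly to a finite measure, whose mass in the annulus vanishes as $\delta\to0$. So the limiting density has no atoms.

That density is supported on $\mathcal O$, which meets the wall and the caustic in finitely many points. We can therefore choose $\mathcal K$ so that the limiting probability outside it is as small as we wish.

In the interior, $\Delta E=o(k)$ implies that any limit of the Wigner functions has unit momentum and is invariant under free flight [17]. It lies over $\mathcal O$, so its momenta point along the chords, where $\gamma=\gamma_*$. Thus $(k^{-2}\Gamma-f^2\gamma_*)\Psi\to0$ in $L^2$ on interior compact sets.

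In a layer along the wall, elliptic regularity bounds this function by $C$ times the norm of $\Psi$ in a layer twice as thick, plus $o(1)$. The constant does not depend on the thickness, so the convergence holds in the whole billiard.

The Mathieu eigenstates form a basis of joint eigenfunctions of $H$ and $\Gamma$. Consequently, up to $o(1)$ in norm, $\Psi$ contains only modes with $\gamma_{\mathbf j}=\gamma_*+o(1)$.

### B. Reduction to a single ladder

Many of these modes have nearly the right energy without lying near the center of a ladder. We show that they cannot help to localize the state.

**Lemma 3.** *Let $V\ge0$ be supported in a subset of $\mathcal K$ of area $O(w)$, with derivatives of order $l\le2$ bounded by $Cw^{-l}$. Consider a set of modes with $|k_{\mathbf j}-k|\le1$ and $\gamma_{\mathbf j}=\gamma_*+o(1)$. Suppose that at most $Q$ of them have $k\gamma_{\mathbf j}$ in any interval of length $1/w$. Then every superposition $\Phi$ of these modes with $\|\Phi\|\le1$ satisfies*

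$$
\int V|\Phi|^2d^2r\le CwQ+o(1).
$$

*Proof.* Insert Eq. (11) in the matrix element of $V$ between two modes, and put $D=k|\gamma_{\mathbf j}-\gamma_{\mathbf j'}|$.

On a common sheet, the ray direction has nonzero derivative with respect to $\gamma$. The phase difference therefore has gradient at least $D/C$, and its higher derivatives are $O(1+D)$. Two integrations by parts bound this contribution by $Cw(1+wD)^{-2}$. Its sum over $\mathbf j'$ is at most $CwQ$.

Different sheets contribute $O(w(wk)^{-2})$, and the WKB remainders contribute $O(w/k)$. There are $O(k)$ modes, so these terms add $o(1)$ to each row sum. ∎

Fix $R_1$ and $R_2\ge2$, and keep only the modes with

$$
|k_{\mathbf j}^2-k^2|\le R_1/w^2. \tag{22}
$$

By Eq. (21) and Sec. IV A, the discarded part has norm at most $C/R_1+o(1)$. Call a remaining mode *near* if $k|\gamma_{\mathbf j}-\gamma_*|\le R_2/w$, and *far* otherwise.

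We count the far modes in an interval of $k\gamma$ of length $1/w$. In such an interval, $k|\gamma-\gamma_*|$ is comparable to some $Y$ with $R_2/w\le Y=o(k)$. The lattice lines parallel to $\mathbf v$, which are the ladders, are labeled by the integer

$$
p'j_\xi+nj_\eta=k_{\mathbf j}\ell(\gamma_{\mathbf j})/2\pi+\text{const}. \tag{23}
$$

Since $|\ell'|$ is comparable to $Y/k$, this integer takes at most $C[1+Y/(kw)]$ values.

On each ladder, $k_{\mathbf j}\ell(\gamma_{\mathbf j})$ is constant, and $\gamma_{\mathbf j}$ advances in steps comparable to $1/k$. Hence $k_{\mathbf j}^2$ changes monotonically, in steps of at least $Y/C$. Equation (22) leaves at most $C[1+R_1/(w^2Y)]$ modes per ladder. Multiplying the two counts gives

$$
wQ\le C\Big(w+\frac{R_1}{wY}+\frac Yk+\frac{R_1}{kw^2}\Big)\le C\frac{R_1}{R_2}+o(1). \tag{24}
$$

Given $\varepsilon>0$, Eq. (21) and Sec. IV A provide a cutoff $0\le V_1\le1$ with $\|V_1\Psi\|\ge1-\varepsilon$, such that $V=V_1^2$ satisfies the hypotheses of Lemma 3. It is a smoothed indicator of a tube $d\le R_0w$ within $\mathcal K$, with $R_0$ large and fixed.

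Choose $R_1$ so that the discarded part has norm below $\varepsilon$. Then use Lemma 3 and Eq. (24) to choose $R_2$ so that $\|V_1\Psi_{\rm far}\|\le\varepsilon$. The triangle inequality gives $\|\Psi_{\rm near}\|\ge1-3\varepsilon$.

For near modes, $k_{\mathbf j}\ell(\gamma_{\mathbf j})=kL+o(1)$, because $kw^2\to\infty$. By Eq. (23), they all lie on one ladder, with both senses allowed in the $\mathcal R$ case. This ladder does not depend on $\varepsilon$. Center it at the mode whose $\gamma_{\mathbf j}$ is closest to $\gamma_*$. Equations (15) and (22) show that $w^2(k^2-k_0^2)$ is bounded.

Now let $\varepsilon\to0$ slowly along the sequence. We obtain

$$
\Psi=\Phi+o(1),\qquad\Phi=\sum_{|s|\le R'/w}c_s\psi_s, \tag{25}
$$

where $R'\to\infty$ as slowly as we wish. The state $\Phi$ is a projection of $\Psi$ that commutes with $H$. We take $R'$ so slow that Lemma 1 applies and the error in Eq. (15) is $o(w^{-2})$.

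### C. The limiting transverse profile

We may assume that $w^2(k^2-k_0^2)/\kappa\to\mu$. Equations (15) and (25) give

$$
\Delta E\,w^2\ge|\kappa|\Big[\sum_s(w^2s^2-\mu)^2|c_s|^2\Big]^{1/2}-o(1). \tag{26}
$$

Magnify $G$ around $\mathcal O$ and around its reverse, each on its own torus:

$$
g^\pm(u)=(w/2\pi)^{1/2}G(\pm\Theta_*+wu).
$$

If $\mathcal O$ coincides with its reverse, we keep only one profile.

By Eq. (26), these functions and their first two derivatives are bounded in $L^2$ over a period. A subsequence converges locally uniformly, and weakly in $H^2_{\rm loc}$, to a function $g:\mathbb R\to\mathbb C^2$. Weak lower semicontinuity gives

$$
\lim\Delta E\,w^2\ge|\kappa|\,\|(-\partial_u^2-\mu)g\|. \tag{27}
$$

Next take $V=\chi\min(d/w,R)^2$, with $0\le\chi\le1$ supported in $\mathcal K$. This function is bounded, and $\int V|\Psi|^2\le1$. Equation (25) and Lemma 1 imply

$$
\int\langle V\rangle_\Theta|G|^2\frac{d\Theta}{2\pi}\le1+o(1), \tag{28}
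$$

summed over both tori in the $\mathcal R$ case. Apply Eq. (6) and Fatou's lemma, and then let $R\to\infty$ and $\chi\to1$. We find

$$
\langle J^2\rangle_{\Theta_*}\|ug\|^2\le1. \tag{29}
$$

It remains to check that no probability escapes from the profiles. Fix $\chi$ equal to one on the allowed region, except in thin layers along the wall and the caustic. Let $\delta(\Theta)$ be the angular distance to the nearest label of $\mathcal O$ or its reverse.

On a fixed fraction of every orbit of the family, $\chi=1$ and $d\ge\delta(\Theta)/C$. For small $\delta$, this follows from Eq. (6) on a subarc where $J>0$. For the other orbits it follows by compactness, since none of them shares a segment with $\mathcal O$.

Hence $\langle V\rangle_\Theta\ge R^2/C$ when $\delta(\Theta)\ge Rw$. By Eq. (28), these angles carry probability at most $C/R^2+o(1)$. Therefore $\|g\|=1$.

Lemma 2, applied to the Fourier transform of $g$, now combines with Eqs. (27) and (29) to give

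$$
\lim\Delta E\,w^2\ \ge\ \frac{|\kappa|\,C_*}{\|ug\|^2}\ \ge\ C_*|\kappa|\langle J^2\rangle_{\Theta_*}=C_*\Lambda.
$$

This proves part (a).

If the limit equals $C_*\Lambda$, the initial replacement of $w$ is eventually trivial, and both inequalities above are equalities. By Lemma 2, the Fourier transform of $g$ is a constant vector times a dilate of $F_*$. Equality in Eq. (29) fixes the dilation, which corresponds to $N=\langle J^2\rangle_{\Theta_*}^{1/2}\|F_*'\|/w$.

Since $\|g\|=1$, the profiles converge in norm. The coefficients $c_s$ therefore approach, in $\ell^2$, those of a linear combination of $\Psi_{F_*}$ and its complex conjugate. Every subsequence has a further subsequence with this property, which proves part (c). ∎

## V. Conclusions

Localizing a nearly stationary state within a distance $w$ of a rotational or librational orbit of the ellipse requires an energy spread of at least $C_*\Lambda\hbar^2/(2Mw^2)$, asymptotically. Equivalently, the time scale $\hbar/\Delta E$ is at most $2Mw^2/(C_*\Lambda\hbar)$, whatever the mean energy.

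The orbit enters only through the elementary expression (9). The optimal weights are the same for all orbits and are given by the ground state of Montgomery's oscillator. With the primitive step $\mathbf v$, one formula, Eq. (13), produces a single oriented orbit in both regimes of motion.

The results are asymptotic, and we have not estimated their rate of convergence. They do not cover the two isolated axial orbits, or states with $\Delta E$ of order $k$ or larger, for which neighboring ladders can mix.
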